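# Nowhere-zero 6-flows across cut-edges and 2-edge-cuts in flow-admissible signed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchet conjectured that every flow-admissible signed graph has a nowhere-zero 6-flow, and the best general bound is 8. We prove that every such graph has a flow with absolute values in $\{1,2,3,4,5,7\}$ in which 7 appears only on certain edge-cuts of size 3 or 4 that separate two negative cycles. This establishes the conjecture for all signed graphs without such cuts, with no assumption on degrees or connectivity.

## 1 Introduction

A *signed graph* is a graph $G$, with loops and parallel edges allowed, and a map $\sigma:E(G)\to\{-1,1\}$. The sign of a path or cycle is the product of the signs of its edges. A set $X\subseteq V(G)$ is *unbalanced* if $G[X]$ has a negative cycle, and *balanced* otherwise. We write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$.

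Each edge $e$ has two half-edges $h,h'$. An *orientation* $\tau$ assigns $\pm1$ to half-edges so that $\tau(h)\tau(h')=-\sigma(e)$. For a function $\phi$ from the edges to an abelian group, let
$$\partial\phi(v)=\sum_{h\text{ at }v}\tau(h)\phi(e_h),$$
where $e_h$ is the edge containing $h$. We call $\phi$ a *flow* if $\partial\phi=0$, and *nowhere-zero* if it never takes the value 0. A *$k$-flow* is an integer flow with all absolute values below $k$. A signed graph is *flow-admissible* if it has a nowhere-zero integer flow. *Switching* at a vertex negates $\tau$ on its half-edges and changes $\sigma$ accordingly. This preserves flows and the signs of cycles, and it can make all edges inside a balanced set positive.

**Conjecture 1** (Bouchet [1]). *Every flow-admissible signed graph has a nowhere-zero 6-flow.*

Bouchet's original bound of 216 was lowered in several steps, most recently to 11 by DeVos, Li, Lu, Luo, Zhang and Zhang [2], to 9 by Han, Li, Luo and Zhou [6], and to 8 by Echeverría and Henderschedt [5]. DeVos, Nurse and Šámal had earlier obtained 8 for cyclically 5-edge-connected cubic graphs [3] and for 3-edge-connected graphs [4]. The conjectured bound is known for several classes, including 4-edge-connected graphs [11], cyclically 5-edge-connected cubic graphs [10] and series-parallel graphs [7].

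For ordinary graphs, edge-cuts of size at most two are removed by a routine reduction. That reduction fails for signed graphs, since the two edges of a cut with unbalanced sides need not carry the same flow. The proof in [5] passes through such cuts by placing the value 6 on them. We show how to pass through them within Bouchet's bound.

Let $G$ be connected and flow-admissible.

- A *pocket* is a minimal unbalanced set $P$ with $d(P)\le2$.
- A *knot* is an unbalanced set $X$ with $d(X)\in\{3,4\}$ that contains no pocket.
- If $G$ has no two disjoint pockets, its only *part* is $V(G)$. Otherwise its pockets are pairwise disjoint (Lemma 9). The *parts* are then the pockets and the *regions*, which are the vertex sets of the components left after deleting all pockets.
- An edge is *critical* if it lies in $\delta(X)$, where $X$ is one of two disjoint knots contained in the same part.

**Theorem 2.** *Every connected flow-admissible signed graph has an integer flow $f$ with $|f(e)|\in\{1,2,3,4,5,7\}$ for every edge $e$, and with $|f(e)|=7$ only if $e$ is critical.*

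**Corollary 3.** *A connected flow-admissible signed graph has a nowhere-zero 6-flow unless one of its parts contains two disjoint knots.*

Theorem 2 contains both the 8-flow theorem [5] and Nurse's theorem [10]. Corollary 3 permits any number of cut-edges and 2-edge-cuts, arranged in any way. We do not prove Conjecture 1 in full: the parts containing disjoint knots remain open.

We use the following result, stated here in terms of $\mathbb Z_6\cong\mathbb Z_2\times\mathbb Z_3$.

**Theorem 4** (DeVos et al. [2]). *Every flow-admissible signed graph has a nowhere-zero $\mathbb Z_6$-flow in which an even number of negative edges have odd value.*

## 2 Outline

We find a $\mathbb Z_6$-flow on each part and lift it to the integers with a factor theorem. Nurse [10] used this kind of lifting to obtain 6-flows, and Echeverría and Henderschedt [5] developed it with prescribed boundary values. Our pockets and regions are modelled on the cut-piece partition of [5]. That paper also supplies the idea of making a piece accept independently chosen values on its two edges.

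The new ingredient is the kind of independence we use. A pocket with two edges accepts every pair of values in which one is $\pm3$ and the other is $\pm1$ or $\pm5$. When a pocket is in this state, the regions on its two sides can be lifted without regard to each other. We will arrange this for so many pockets that the others form a forest, along which the lifts can be chosen in turn.

The difficulty is that these values are odd, so the odd edges of the $\mathbb Z_6$-flow must pass through every chosen pocket. Moreover, exactly one edge at each chosen pocket must vanish modulo 3. We achieve this by a variant of Seymour's cycle selection process [12].

Section 3 contains the lifting lemma and Section 4 the cycle selection. Section 5 determines what a pocket accepts, and Section 6 assembles the flow.

## 3 Lifting a $\mathbb Z_6$-flow

For $X\subseteq V(G)$, an *$X$-flow* is a function $\phi$ on the edges meeting $X$ with $\partial\phi=0$ on $X$. The *outflow* on $e\in\delta(X)$ is $\tau(h)\phi(e)$, where $h$ is the half-edge of $e$ in $X$.

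**Theorem 5** (Lovász [9]). *Let $A$ be a loopless multigraph and let $g\le k$ be integer functions on $V(A)$. If $A$ has no spanning subgraph with $g(v)\le\deg(v)\le k(v)$ for all $v$, then there are disjoint $S,T\subseteq V(A)$ with*
$$\eta:=k(S)-g(T)+\sum_{v\in T}\deg_{A-S}(v)-q<0.$$
*Here $q$ counts the odd components of $A-S-T$, namely the components $K$ on which $g=k$ and for which $k(K)+e(K,T)$ is odd.*

If $g=k$ everywhere, then $\eta\equiv k(V(A))\pmod2$.

Let $G[X]$ be connected, let $\phi$ be a nowhere-zero $X$-flow in $\mathbb Z_6$, and let $F\subseteq E(G[X])$. Declare each edge of $\delta(X)$ either *free* or *fixed*. Each fixed edge comes with an integer value in $[-5,5]$ congruent to $\phi$. Let $\beta$ be the sum of the absolute values on the fixed edges.

A *lift* is an integer $X$-flow congruent to $\phi$ that takes the given values on the fixed edges, has absolute value at most 7 on $F$, and has absolute value at most 5 elsewhere. A lift never takes the value 0 or $\pm6$.

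Give each fixed edge weight equal to its absolute value, each edge of $F$ weight 2, and every other edge weight 1. Call $Y\subseteq X$ *light* if it is unbalanced, $\delta(Y)$ has no free edge, and $\delta(Y)$ has weight at most 4. The *excess* of $Y$ is 2 if this weight is at least 3, and 4 otherwise. Let $\lambda$ be the largest total excess of a family of disjoint light sets.

**Lemma 6.** *A lift exists in each of the following cases.*

1. *No edge is free, $\beta+\lambda\le10$, and*
$$\text{the sum of the fixed outflows}\ \equiv\ 2n\pmod 4,\tag{$\star$}$$
*where $n$ is the number of negative edges of $G[X]$ on which $\phi$ is odd.*
2. *Some edge is free and $\beta+\lambda\le6$.*
3. *Some edge is free, exactly one is fixed, $\beta+\lambda\le7$, and every unbalanced $Y\subseteq X$ has $d(Y)\ge3$.*

*Proof.* Form an ordinary graph $B$ from $G[X]$ by replacing each positive edge with a path of length 2 and each negative edge with a path of length 3. For each free edge, attach a new leaf at its end in $X$. Odd cycles of $B$ correspond to negative cycles of $G[X]$.

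Starting from a half-edge $h$ of $e$, give the edges of the path replacing $e$ the residues $\tau(h)\phi(e)$ and $-\tau(h)\phi(e)$ alternately. Give each leaf edge the residue of its outflow. For $a\in E(B)$, let $l(a)<0<u(a)$ be the least and greatest integers with the residue of $a$ in the permitted range. This range is $[-7,7]$ if $a$ comes from $F$, and $[-5,5]$ otherwise. In the first case $l(a)\le-2$ and $u(a)\ge2$.

Let $b(v)$ be the sum of the fixed outflows at $v$. A lift amounts to choosing a permitted integer for each edge of $B$ so that the values at each vertex $v$, other than the new leaves, sum to $-b(v)$.

Form $A$ by taking $(u(a)-l(a))/6$ copies of each edge $a$. At the new leaves put $g=0$ and $k=1$. Elsewhere put
$$g(v)=k(v)=-\tfrac16\Big(b(v)+\sum_{a\ni v}l(a)\Big).$$
A subgraph as in Theorem 5 gives a lift: add 6 to $l(a)$ for each chosen copy of $a$.

Suppose there is no lift, and take $S,T$ with $\eta<0$. Removing a new leaf from $S$ or $T$ does not increase $\eta$, so assume that no new leaf lies in $S\cup T$. In case 1, condition $(\star)$ says that $k(V(A))$ is even, so $\eta\le-2$. Since $B$ is connected, in every case $S\cup T\ne\emptyset$.

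For a component $K$ of $B-S-T$, let $w(K)$ be the sum of $-l(a)$ over the edges from $K$ to $S$ and of $u(a)$ over the edges from $K$ to $T$. Let $W(K)$ be $w(K)$ plus the absolute values of the fixed edges at $K$.

Expand $6(\eta+q)$ edge by edge. An edge inside $S$ contributes $-2l(a)$, an edge inside $T$ contributes $2u(a)$, and an edge between $S$ and $T$ contributes 0. Hence
$$6(\eta+q)\ge b(T)-b(S)+\sum_K w(K).$$
If $c$ is the sum of $w(K)$ over the components that are not odd, this gives
$$-6\eta\le\beta-c+\sum_{K\text{ odd}}\big(6-W(K)\big).\tag{1}$$

Consider an odd component $K$. Put $z(a)=u(a)$ on the edges from $K$ to $T$, and $z(a)=l(a)$ on the other edges meeting $K$. For $v\in K$ let $D(v)=b(v)+\sum_{a\ni v}z(a)$. Each $D(v)$ is a multiple of 6, and the oddness of $K$ means that $\sum_{v\in K}D(v)\equiv6\pmod{12}$. Edges inside $K$ occur twice in this sum, so $W(K)$ is even. It is also positive.

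If $K$ is bipartite, add the numbers $D(v)$ with opposite signs on the two colour classes. The result is still 6 modulo 12, and the edges inside $K$ cancel. Therefore $W(K)\ge6$.

It follows that if $W(K)\le4$, then $Y=V(K)\cap X$ is unbalanced. No free edge meets $Y$, since $K$ has no new leaf. The path replacing any other non-fixed edge of $\delta(Y)$ must leave $K$, so $\delta(Y)$ has weight at most $W(K)$. Thus $Y$ is light and has excess at least $6-W(K)$. Now (1) yields
$$-6\eta\le\beta+\lambda-c.$$

In case 1 the left side is at least 12, a contradiction. In cases 2 and 3 it is at least 6, and a component containing a new leaf shows that $c\ge1$. This settles case 2.

In case 3 we must have $c=1$. So one component $K_0$ contains all the new leaves, and only one edge of $B$ leaves $K_0$. Since $\beta\le5$, inequality (1) also forces an odd component with $W(K)\le4$. Then $X\setminus V(K_0)$ is unbalanced and has at most two edges leaving it, a contradiction. ∎

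Whenever we lift on a part $X$, we take $F$ to be the set of critical edges of $G[X]$.

**Observation 7.** *If $X$ is a part and all but at most two edges of $\delta(X)$ are free, then $X$ has no two disjoint light knots.*

*Proof.* All edges leaving two such knots would be critical. One of the knots meets at most one edge of $\delta(X)$, so its cut has weight at least $1+2+2$. ∎

## 4 Forming a $\mathbb Z_6$-flow with gates

In this section a signed graph $H$ may have *legs*, which are edges with only one half-edge. We count the legs at $Y$ in $d(Y)$. We call $H$ *cubic* if it is loopless and has three half-edges at every vertex.

Some disjoint pairs of legs are designated as *gates*, and the remaining legs are *plain*. Let $H^*$ be obtained by joining the two legs of each gate into an edge. A cut-edge of $H$ is *idle* if both components created by its deletion have an even number of gate legs.

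The case of the next lemma with no gates is Seymour's argument [12], in the form used for signed graphs in [2].

**Lemma 8.** *Let $H$ be cubic, and suppose that*

- (a) *$d(Y)\ge2$ for every nonempty $Y\subseteq V(H)$,*
- (b) *every component of $H$ has an even number of gate legs, and*
- (c) *every component of $H^*$ has a plain leg.*

*Then $H$ has a nowhere-zero $\mathbb Z_6$-flow in which every plain leg is even, and every gate has one leg of value 3 and one of value $\pm1$. Furthermore, if a specified vertex $u$ meets a plain leg and two edges that are neither legs nor idle, then these two edges can be made odd.*

*Proof.* We use induction on the number of vertices plus the number of edges that are not legs. The empty graph is trivial.

Suppose that $e$ is an idle cut-edge. Replace it with two plain legs and apply induction. Both new legs have value $\pm2$. The conclusion is unaffected by negating the flow on a component of $H$. We may therefore make the two values agree and restore $e$.

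Now assume that no cut-edge is idle. By (b), there is a set $J$ of edges and legs that contains all gate legs, contains no plain leg, and has even degree at every vertex. By parity, $J$ contains every cut-edge. In $H^*$, the set $J$ forms disjoint cycles.

Let $u$ be a vertex with a plain leg, taking the specified vertex if there is one. Let $B$ be the maximal 2-edge-connected subgraph containing $u$, possibly just $u$. Call an edge of $\delta(V(B))$ *active* if it is not a plain leg. The active edges are exactly the edges of this cut in $J$, so their number is even.

*Case 1: There are no active edges.*

Here $B$ is a component of $H$ without gate legs. If $B$ is a single vertex, give its three legs outflow 2 and apply induction to the rest. Otherwise (a) gives a second vertex $u'\in V(B)$ with a plain leg. Choose a cycle $C$ of $B$ through $u$ and $u'$.

*Case 2: There are active edges.*

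We claim that $J$ can be chosen so that $u$ lies on a cycle of $J$ in $H^*$ containing an active edge. This is automatic if $B$ is a single vertex.

Otherwise each vertex of $B$ has at most one half-edge outside $B$. Let $T$ be the set of vertices of $B$ with an active edge. Then $|T|$ is even and positive, and $u\notin T$. Choose an edge $xu$ of $B$. By the $st$-numbering theorem [8], there is an ordering of $V(B)$ from $x$ to $u$ in which every initial and final segment induces a connected graph. Let $A$ be the shortest initial segment meeting $T$, and write $A\cap T=\{t\}$.

Replace $J\cap E(B)$ by the union of three things: a path in $B[A]$ from $t$ to $x$, the edge $xu$, and a subgraph of $B-A$ whose odd-degree vertices are $(T\setminus\{t\})\cup\{u\}$. The last exists because $B-A$ is connected and this set has even size. This proves the claim.

Let $C$ be the cycle of $J$ through $u$ in $H^*$. It contains a gate leg or a cut-edge of $H$, so it must contain a gate.

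In both cases, delete $V(C)$ and turn each edge from $C$ to the rest into a plain leg. Condition (a) is inherited, and the remaining portion of $J$ witnesses (b). Every gate meeting $C$ belongs to $C$, so every newly created component of $H^*$ has a new plain leg. Thus (c) holds and induction applies.

Give value 2 to the chords of $C$ and to its plain legs, except those at $u$ and, in Case 1, at $u'$. All values assigned so far at vertices of $C$ are even. Along any path of $C$ that avoids gates and has no interior vertex $u$ or $u'$, we may choose any odd value on the first edge. The flow condition then determines odd values on all subsequent edges. Different starting values give different final values. The values forced on the unassigned legs are even, so we need only keep them nonzero.

In Case 1, make any such assignment on one arc from $u$ to $u'$. Of the three assignments on the other arc, at most one forces zero on the leg at $u$, and at most one does so at $u'$. Choose a remaining one.

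In Case 2, the gates divide $C$ into paths $Q_0,\dots,Q_{r-1}$ in cyclic order, each beginning and ending with a leg, where $u\in Q_0$. Process them in the order $Q_1,\dots,Q_{r-1},Q_0$. Start the first path processed with value 3. Start each later path with 1 if the preceding path ended with 3, and with 3 otherwise. On $Q_0$, stop on reaching $u$.

The last leg of $Q_0$ is paired with the leg on which we began, so it may receive either $1$ or $-1$. Working backwards to $u$, these choices force different values on the plain leg at $u$. One of them is nonzero.

In both cases the two edges of $C$ at $u$ are odd, as required. ∎

To use this lemma on other graphs, we *expand* a vertex with $k\ge2$ half-edges into a cycle of $k$ positive edges, placing one original half-edge at each new vertex. Expansion preserves (a), (b) and (c). A flow on the expanded graph restricts to a flow on the original.

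## 5 Using a pocket

From now on, $G$ is connected and flow-admissible. No balanced set $Y$ has $d(Y)=1$, since every flow would vanish on $\delta(Y)$.

**Lemma 9.** *Every pocket induces a connected graph with no cut-edge. If there are two disjoint pockets, then all pockets are pairwise disjoint.*

*Proof.* Connectivity follows from minimality. Suppose a cut-edge divides a pocket into $P_1,P_2$, with $P_1$ unbalanced. Then $d(P_1)+d(P_2)\le4$ and $d(P_1)\ge3$, so $d(P_2)=1$. The set $P_2$ cannot be balanced, and by minimality it cannot be unbalanced.

Suppose distinct pockets $P,P'$ intersect. At least two edges join $P\cap P'$ to $P\setminus P'$, and at least two join it to $P'\setminus P$. These exhaust $\delta(P')$ and $\delta(P)$, so $P\cup P'=V(G)$. Now $V(G)\setminus P$ is a nonempty proper subset of $P'$ with two edges leaving it, and hence is balanced. Therefore every other pocket meets $P$, and by the same argument contains $V(G)\setminus P$. So no two pockets are disjoint. ∎

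For the rest of this section, assume that $G$ has two disjoint pockets, and let $P$ be a pocket.

**Lemma 10.**

1. *There is a nowhere-zero $P$-flow in $\mathbb Z_6$ that is even on $\delta(P)$.*
2. *If $\delta(P)=\{e_1,e_2\}$, then there is $\varepsilon\in\{-1,1\}$ such that, for all odd $x,y\in\mathbb Z_6$ with $x+\varepsilon y\ne0$, some nowhere-zero $P$-flow has outflows $x,y$ on $e_1,e_2$.*

*Proof.* Regard $\delta(P)$ as legs and expand every vertex. The resulting cubic graph $H$ is 2-edge-connected and unbalanced. Thus condition (a) of Lemma 8 holds whenever we delete a nonempty vertex set and retain the severed edges as legs.

On a negative cycle, every $\mathbb Z_3$-valued function on the vertices is a boundary. Indeed, for each vertex there is an assignment of $\pm1$ to the edges whose boundary is $\pm2$ there and zero elsewhere. Consequently, any even values on the other edges meeting the cycle can be balanced by odd values on the cycle.

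For part 1, delete a negative cycle $C$ and apply Lemma 8 with no gates. Give value 2 to the chords and legs of $C$, and extend to $C$.

For part 2, we first find a nowhere-zero flow with value 3 on one leg and $\pm1$ on the other. Suppose some negative cycle is disjoint from a path joining the two legs. Then the preceding construction works with $\{e_1,e_2\}$ as a gate.

Otherwise, attach a new end $z_i$ to $e_i$ for $i=1,2$. Every negative cycle $C$ separates $z_1$ from $z_2$. Let $A_i$ be the component containing $z_i$ after deleting $V(C)$, and choose $C$ to maximize $|A_1|+|A_2|$. (This is Tutte's device for finding non-separating cycles [13].)

There is a subpath $S$ of $C$ with ends $x_1,x_2$ adjacent to $A_1,A_2$ respectively, and with no interior vertex adjacent to $A_1\cup A_2$. Let $S'$ be the other path of $C$ between $x_1$ and $x_2$.

No path with its edges and interior vertices outside $C$ joins the interior of $S$ to the interior of $S'$. Such a path would avoid $A_1\cup A_2$ and form two new cycles with $C$. Each omits $x_1$ or $x_2$, and one is negative, contradicting our choice of $C$.

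Let $Q$ be a path from $z_1$ to $z_2$ through $A_1$, $S'$ and $A_2$. Either $S$ is a chord of $Q$, or its interior lies in a component $K$ of $H-V(Q)$ whose only leaving edges are the two end edges of $S$. In the latter case $K$ is balanced, because it avoids $Q$.

Apply Lemma 8 to $H-V(Q)$ with no gates, and give value 2 to the chords of $Q$. Switch so that all edges of $Q$, and of $K$ if it exists, are positive. Then $S$ is negative, so its edges make the same contribution $s\in\{\pm2\}$ to the boundaries at $x_1$ and $x_2$.

Let $t$ be the total contribution of the edges outside $Q$ to the boundaries on $Q$. Negating the flow on the chord $S$, or on all edges meeting $K$, changes $t$ by $-4s\ne0$. So we may assume $t\ne0$. Put outflow 3 on $e_1$ and extend along $Q$. All values on $Q$ are odd, and the outflow on $e_2$ is $3-t=\pm1$.

In either case we have the desired flow. Its odd edges include a path from $e_1$ to $e_2$. Sending an additional 2 or 4 along this path keeps the flow nowhere-zero and lets the first outflow $x$ take every odd value. Let $\varepsilon$ be the sign of the part of the path inside $H$, in the original signature. Then $x+\varepsilon y$ stays constant, equal to $2$ or $-2$. Negating the flow gives the other constant. ∎

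In the next lemma, an integer $P$-flow is *acceptable* if it is a lift of some nowhere-zero $P$-flow in $\mathbb Z_6$.

**Lemma 11.**

1. *If all edges of $\delta(P)$ are fixed, $\beta\le8$ and $(\star)$ holds, then the given nowhere-zero $P$-flow in $\mathbb Z_6$ has a lift.*
2. *If $d(P)=1$, then every outflow in $\{\pm2,\pm4\}$ extends to an acceptable $P$-flow.*
3. *If $d(P)=2$, then every outflow in $\{\pm2,\pm4\}$ on either edge extends to an acceptable $P$-flow whose other outflow is also in $\{\pm2,\pm4\}$.*
4. *If $d(P)=2$, then every pair of outflows with one in $\{\pm3\}$ and the other in $\{\pm1,\pm5\}$ extends to an acceptable $P$-flow.*

*Proof.* Every light proper subset of $P$ is a knot and has excess 2. If $P$ is not light, Observation 7 gives $\lambda\le2$. If $P$ is light, then $\beta\le4$ and $\lambda\le4$. So part 1 follows from Lemma 6(1).

For part 3, take the flow from Lemma 10(1), negated if necessary to match the prescribed value. The two representatives in $\{\pm2,\pm4\}$ of the other outflow differ by 6. One of them satisfies $(\star)$, and part 1 applies.

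For parts 2 and 4, Lemma 10 gives a flow $\phi$ with the required residues. Exactly one outflow is nonzero modulo 3. Delete the edges of value 3 from $G[P]$ and consider the component at that outflow. If this component were balanced, then switching it to be positive and summing the boundaries modulo 3 would give a contradiction. So $G[P]$ has a negative cycle with no edge of value 3.

Adding 3 around this cycle keeps $\phi$ nowhere-zero, preserves its outflows, and changes the parity of $n$ in $(\star)$. The prescribed outflows have even sum, so one of these two flows satisfies $(\star)$. Part 1 applies again. ∎

## 6 Proof of the main theorem

*Proof of Theorem 2.* Suppose first that $G$ has no two disjoint pockets. Take the flow from Theorem 4 and let $X=V(G)$. Every light set is a knot or contains a pocket. In a disjoint family of light sets, at most one contains a pocket, and by Observation 7 at most one is a knot. Thus $\lambda\le6$, and Lemma 6(1) finishes the proof.

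Assume now that $G$ has two disjoint pockets. Subdivide each edge joining two pockets and treat the new vertex as a region. Every nonempty subset $Y$ of a region has $d(Y)\ge2$, and $d(Y)\ge3$ if $Y$ is unbalanced. All light subsets of a region are therefore knots. Observation 7 and parts 2 and 3 of Lemma 6 give the following.

> (†) A nowhere-zero $\mathbb Z_6$-flow on a region has a lift whenever at most one edge is fixed.

Define a multigraph $\Gamma$ whose vertices are the regions. Each pocket $P$ with $d(P)=2$ is an edge of $\Gamma$, joining the regions at the other ends of $\delta(P)$. It may be a loop. The graph $\Gamma$ is connected. Let $D$ be the union of a maximal family of edge-disjoint cycles of $\Gamma$, so that $\Gamma-D$ is a forest.

Let $H$ be the disjoint union of the graphs $G[R]$ over all regions $R$, with the edges of $\delta(R)$ as legs. For each pocket in $D$, make its two legs a gate. Conditions (a) and (b) of Lemma 8 hold. Since $\Gamma$ is connected, (c) holds as well, unless every pocket belongs to $D$.

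*Case 1: Some pocket does not belong to $D$.*

Expand all vertices of $H$ and apply Lemma 8. This gives a nowhere-zero $\mathbb Z_6$-flow on each region. Root every component of $\Gamma-D$, and process the regions so that parents precede children. At a root, choose any lift using (†).

Suppose a pocket $P$ joins a lifted region $R$ to its child $R'$. The edge from $R$ to $P$ is a plain leg, so its value is in $\{\pm2,\pm4\}$. Extend across $P$ by Lemma 11(3). Negate the $\mathbb Z_6$-flow on $R'$, if necessary, so that it is congruent to the resulting value on the edge from $P$ to $R'$. Fix that value and lift on $R'$ by (†).

Once all regions are lifted, every pocket with one edge has outflow in $\{\pm2,\pm4\}$. Every pocket in $D$ has one outflow in $\{\pm3\}$ and one in $\{\pm1,\pm5\}$. Parts 2 and 4 of Lemma 11 complete the flow.

*Case 2: Every pocket belongs to $D$.*

Choose a pocket $P$, with edges $e_1,e_2$ leading to regions $R_1,R_2$, and take $\varepsilon$ from Lemma 10(2). In place of the gate at $P$, attach $e_1$ and $e_2$ to a new vertex $p$ that has one plain leg. At $p$, keep the orientation that $e_1$ had at $P$, and multiply that of $e_2$ by $\varepsilon$, changing the sign of $e_2$ accordingly.

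Conditions (a), (b) and (c) now hold. For (a), a set containing $p$ corresponds to a proper subset of $V(G)$ and also has the new leg. Neither $e_1$ nor $e_2$ is idle. They lie on a cycle if $R_1=R_2$, and otherwise each $R_i$ has an odd number of gate legs.

Expand all vertices except $p$ and apply Lemma 8 with $u=p$. The outflows at $p$ are $x$, $\varepsilon y$ and a nonzero even value on the leg, where $x$ and $y$ are odd. In particular $x+\varepsilon y\ne0$. So Lemma 10(2) gives a nowhere-zero $P$-flow $\psi$ with outflows $x,y$.

The outflow on the leg has two representatives $\ell\in\{\pm2,\pm4\}$, and they differ by 6. Consider representatives $\tilde x,\tilde y\in[-5,5]$ of $x,y$ with
$$\tilde x+\varepsilon\tilde y+\ell=0.\tag{2}$$
Such representatives exist for either $\ell$, since the possible values of $\tilde x+\varepsilon\tilde y$ run from a negative to a positive number in steps of 6.

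As $\tilde y$ is odd, (2) gives $\tilde x+\tilde y\equiv1-\varepsilon-\ell\pmod4$. We can therefore choose $\ell$ so that every solution of (2) satisfies $(\star)$ for $\psi$. Equation (2) also excludes $|\tilde x|=|\tilde y|=5$. By Lemma 11(1), every solution of (2) extends to a lift of $\psi$.

If $R_1\ne R_2$, fix any solution of (2) and lift on $R_1$ and $R_2$ by (†).

If $R_1=R_2$, apply Lemma 6 to $R_1\cup\{p\}$. Fix the leg at $\ell$, leave all other outgoing edges free, and let $F$ consist of the critical edges inside $R_1$. There is a free edge because $G$ has another pocket. By Observation 7, no two disjoint light sets avoid $p$, and each light set avoiding $p$ has excess 2. A light set containing $p$ has the leg and at least one further edge in its cut. It therefore exists only if $|\ell|=2$, and it has excess 2. Hence $\beta+\lambda\le6$, and Lemma 6(2) gives a lift. This lift satisfies (2).

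In either event, extend across $P$ and lift on all remaining regions by (†). Then extend across the remaining pockets by Lemma 11(4).

In both cases we have an integer flow on $G$ whose restriction to each part is a lift of a nowhere-zero $\mathbb Z_6$-flow. Its absolute values lie in $\{1,2,3,4,5,7\}$, and 7 occurs only on critical edges. ∎
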